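\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Thmint}{Theorem}
\newtheorem{Corint}[Thmint]{Corollary}
\renewcommand{\theThmint}{\Alph{Thmint}}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\F}{\mathbb{F}_n}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\title[Cantor systems from splittings of orbits]{Amenable minimal Cantor systems of free groups arising from splittings of boundary orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37B05, Secondary 46L80}
\keywords{Amenable actions; free groups; Cantor systems; Kirchberg algebras.}

\begin{document}
\begin{abstract}
We give a short proof of Suzuki's realization theorem for the $K$-theory of amenable minimal Cantor systems of free groups. The proof yields a more general statement. For $2\leq n<\infty$, a countable abelian group $A$, and $u\in A$ with $(n-1)u=0$, there is an amenable minimal Cantor $\F$-system whose crossed product is a Kirchberg algebra in the UCT class with invariant $(A,u,\Z^{\oplus\infty})$. It is obtained from the boundary action by splitting countably many orbits, one at a time.
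\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and main results}
\subsection{Introduction}
This paper concerns actions of the free group $\F$, $2\leq n<\infty$, on the Cantor set, which we call Cantor $\F$-systems. The basic example is the action on the Gromov boundary $\partial\F$. It is amenable and minimal, and Spielberg \cite{Spi} identified its crossed product with a Cuntz--Krieger algebra. Unital Kirchberg algebras in the UCT class are classified by the invariant $(K_0,[1]_0,K_1)$ \cite{Phi}. One is therefore led to ask which invariants come from amenable minimal Cantor $\F$-systems.

Building on \cite{RS}, Elliott and Sierakowski \cite{ES} found systems with $K_0=0$. Suzuki \cite{Suz} then realized a continuum of invariants, listed in Corollary \ref{Corint:Suz} below, by means of diagonal actions of the boundary action and profinite actions. Korchagin \cite{Kor} computed further diagonal examples.

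Our aim is a simpler proof of Suzuki's theorem. The original proof passes through a tower of finite index subgroups with carefully chosen free bases. To control the tower, it uses the $K$-theory of Cuntz--Krieger algebras, the action of ${\rm Aut}(\F)$ on $K_0$, elementary divisors, a special inductive limit presentation of the target group, and a splitting theorem for abelian groups. None of these is needed here.

Instead we repeat a single operation. Take a set $V$ whose translates $V,g.V,g^2.V,\ldots$ are disjoint and converge to a boundary point, and declare their union $P$ to be clopen. This splits each point of one orbit in two. As $P=V\sqcup g.P$, the class of $V$ in $K_0$ becomes zero, while $P$ supplies a new generator. Thus we can impose any relation and add a generator at each step, and the structure of the target group plays no role.

The closest earlier construction is that of Elliott and Sierakowski \cite[Section 3.2]{ES}. They enlarge the boundary algebra of $\mathbb{F}_2$ by a specific family of infinite unions of cylinders, such as the set of words beginning with $a^kb$ for some $k$, and obtain $K_0=0$ and $K_1=\Z^4$. The use of such unions is theirs, as is the idea of killing $K_0$-classes by countably many enlargements \cite[Section 5]{ES}. What we add is to adjoin one union at a time, always at a new orbit, and to carry along an invariant homomorphism into the target group. This homomorphism guarantees that only the intended classes are killed. The identity $P=V\sqcup g.P$ is the Eilenberg swindle, and splitting an orbit goes back to Denjoy.

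\subsection{Main results}
By the \emph{invariant} of a system we mean the triple $(K_0,[1]_0,K_1)$ of its reduced crossed product.

\begin{Thmint}[Theorem \ref{Thm:main}]\label{Thmint:main}
Let $2\leq n<\infty$, let $A$ be a countable abelian group, and let $u\in A$ satisfy $(n-1)u=0$. Then there is an amenable minimal topologically free Cantor $\F$-system whose invariant is isomorphic to $(A,u,\Z^{\oplus\infty})$ and whose crossed product is a Kirchberg algebra in the UCT class.
\end{Thmint}

As far as we know, this generality is new. The main theorem of \cite{Suz} is the following special case.

\begin{Corint}[Corollary \ref{Cor:Suz}]\label{Corint:Suz}
Let $\Z^{\oplus\infty}\subset G\subset\Q^{\oplus\infty}$ be groups with $G/\Z^{\oplus\infty}$ infinite, let $2\leq n<\infty$, and let $k\in\Z$. Write $\Lambda_{G,n}$ for the group of all $x\in\Q/\Z$ such that $(n-1)(\sharp K)x=0$ for some finite subgroup $K$ of $G/\Z^{\oplus\infty}$. Then some amenable minimal Cantor $\F$-system has invariant isomorphic to
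\[\left(G\oplus\Lambda_{G,n},\ 0\oplus[k(n-1)^{-1}],\ \Z^{\oplus\infty}\right),\]
and its crossed product is a Kirchberg algebra in the UCT class.
\end{Corint}

The decomposition theorem of \cite{Suz} also extends to arbitrary $K_0$-groups.

\begin{Corint}[Corollary \ref{Cor:vf}]
Let $\Gamma$ contain $\F$ with finite index, where $2\leq n<\infty$. Every unital Kirchberg algebra in the UCT class with $[1]_0=0$ and $K_1\cong\Z^{\oplus\infty}$ is the crossed product of an amenable minimal topologically free Cantor $\Gamma$-system.
\end{Corint}

Our systems differ from those of \cite{Suz}. We do not reprove the separate results of that paper on free actions and on orbit equivalence.

\section{Preliminaries}
Let $S$ be the canonical basis of $\F$, and fix two distinct elements $a,b\in S$. All crossed products are reduced.

\subsection{Crossed products and their $K$-theory}
For an $\F$-module $R$, define
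\[\delta\colon R^S\to R,\qquad \delta((r_s)_{s\in S}):=\sum_{s\in S}(r_s-s.r_s),\]
and put $H_0(R):=R/\delta(R^S)$ and $H_1(R):=\ker\delta$. We write $[r]$ for the class of $r$ in $H_0(R)$. Note that $[h.r]=[r]$ for all $h\in\F$. A homomorphism $\mu$ from $R$ to an abelian group is \emph{invariant} if $\mu(h.r)=\mu(r)$ for all $h$ and $r$, that is, if it factors through $H_0(R)$.

An action of $\F$ on the Cantor set $X$ is a \emph{strong boundary action} if, for any nonempty open sets $U,W\subset X$, some $h\in\F$ satisfies $h.(X\setminus U)\subset W$. Such an action is minimal. We use the following standard results.

\begin{Thm}\label{Thm:std}
Let $\F$ act on the Cantor set $X$, and put $B:=C(X)\rtimes\F$.
\begin{enumerate}[\upshape (1)]
\item If the action is a topologically free strong boundary action, then $B$ is simple and purely infinite \cite[Theorem 5]{LS}.
\item The action is amenable if and only if $B$ is nuclear \cite{Ana}. In that case $B$ satisfies the UCT \cite{Tu}.
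\item We have $K_i(B)\cong H_i(C(X,\Z))$ for $i=0,1$, and $[1]_0$ corresponds to $[1]$ \cite[Theorem 3.5]{PV}.
\end{enumerate}
\end{Thm}

Part (3) is the Pimsner--Voiculescu sequence, combined with $K_0(C(X))=C(X,\Z)$ and $K_1(C(X))=0$. Since $C(X,\Z)$ is a countable free abelian group, so is the subgroup $H_1(C(X,\Z))$ of $C(X,\Z)^S$.

\subsection{Gromov boundary}
The boundary $\partial\F$ consists of the infinite reduced words in $S\sqcup S^{-1}$, with $\F$ acting by left multiplication. This action is amenable \cite[Chapter 5]{BO}, and hence so is every action that factors onto it. For $w\in\F\setminus\{e\}$, the \emph{cylinder} $\Omega(w)$ is the set of words beginning with $w$. Cylinders form a clopen basis, and any two of them are nested or disjoint.

For $j\geq1$, put
\[g_j:=a^jb,\qquad \xi_j:=g_jg_jg_j\cdots\in\partial\F.\]

\begin{Lem}\label{Lem:bdry}
\begin{enumerate}[\upshape (1)]
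\item For $v,w\in\F\setminus\{e\}$, there is $h\in\F$ with $h.(\partial\F\setminus\Omega(w))\subset\Omega(v)$.
\item The points $\xi_j$ lie in distinct orbits, and the stabilizer of $\xi_j$ is $\langle g_j\rangle$.
\end{enumerate}
\end{Lem}
\begin{proof}
(1) Let $s$ be the last letter of $w$. Then $w^{-1}.(\partial\F\setminus\Omega(w))=\Omega(s^{-1})$. Choose a letter $y$ such that $vys^{-1}$ is reduced, and take $h:=vyw^{-1}$.

(2) Each word in the orbit of $\xi_j$ ends in $g_jg_j\cdots$, and this determines $j$. Clearly $g_j$ fixes $\xi_j$. Suppose that $h.\xi_j=\xi_j$. For large $i$ the reduced word of $hg_j^i$ ends in $b$, so it is an initial segment of $hg_j^i.\xi_j=\xi_j$. Every initial segment of $\xi_j$ ending in $b$ is a power of $g_j$. Thus $h\in\langle g_j\rangle$.
\end{proof}

\subsection*{Notation}
\begin{itemize}
\item Let $Z\subset\partial\F$ be the set of words that are not eventually periodic. It is dense and invariant, contains no $\xi_j$, and $\F$ acts freely on it.
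\item For $E\subset\partial\F$, let $\chi_E\colon Z\to\Z$ be the characteristic function of $E\cap Z$.
\item The group $\F$ acts on functions on $Z$ by $(h.f)(z):=f(h^{-1}.z)$.
\item Let $R_0$ be the ring of integer combinations of the functions $\chi_{\Omega(w)}$.
\end{itemize}

\section{Elementary construction}
In this section we describe extensions of the boundary action by rings of functions on $Z$, and we carry out one splitting.

\begin{Def}
A ring $R$ of locally constant functions $Z\to\Z$ is \emph{admissible} if it is countable, is $\F$-invariant, contains $R_0$, and is additively generated by characteristic functions. A set $U\subset Z$ is an \emph{$R$-set} if $\chi_U\in R$.

We call $R$ \emph{regular at} $\eta\in\partial\F$ if each $f\in R$ is constant near $\eta$, that is, constant on $Z\cap C$ for some cylinder $C\ni\eta$.
\end{Def}

The ring $R_0$ is admissible and regular at every point. If $R$ is admissible, then $R$-sets are clopen in $Z$, so every nonempty $R$-set contains $Z\cap C$ for some cylinder $C$. Lemma \ref{Lem:bdry} (1) therefore shows:
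\begin{equation}\label{eq:move}
\text{for $R$-sets $U\neq Z$ and $W\neq\emptyset$, some $h\in\F$ satisfies $h.U\subset W$.}
\end{equation}

\begin{Prop}\label{Prop:ring}
Let $R$ be an admissible ring. Then there is an amenable minimal topologically free Cantor $\F$-system whose crossed product is a Kirchberg algebra in the UCT class with invariant $(H_0(R),[1],H_1(R))$.
\end{Prop}
\begin{proof}
Let $X$ be the Stone space of the countable Boolean algebra of $R$-sets, so that $C(X,\Z)\cong R$ equivariantly. This Boolean algebra has no atoms, because every cylinder contains two disjoint cylinders. Hence $X$ is a Cantor set.

The inclusion $R_0\subset R$ gives a factor map $X\to\partial\F$, so the action on $X$ is amenable. By \eqref{eq:move} it is a strong boundary action. Point evaluations map $Z$ injectively and equivariantly onto a dense subset of $X$, so the action is topologically free. Now apply Theorem \ref{Thm:std}.
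\end{proof}

The next lemma is a dynamical form of an argument of Cuntz \cite{Cun}.

\begin{Lem}\label{Lem:class}
Let $R$ be admissible. Every element of $H_0(R)$ equals $[\chi_V]$ for some nonempty $R$-set $V\subset\Omega(b)$.
\end{Lem}
\begin{proof}
Let $M$ be the set of classes of this form. By \eqref{eq:move}, it contains $[\chi_U]$ for every $R$-set $U\neq\emptyset,Z$, and these classes generate $H_0(R)$. It remains to see that $M$ is a subgroup.

To add two elements of $M$, move their representing sets into $\Omega(ba)$ and $\Omega(bb)$ and take the union. To negate $[\chi_V]\in M$, choose three disjoint nonempty $R$-sets inside $V$, and translates $V_1,V_2$ of $V$ inside the first two. Then $V\setminus(V_1\sqcup V_2)$ is nonempty and has class $-[\chi_V]$.
\end{proof}

We now split the orbit of $\xi_j$. Fix $j\geq1$, write $g:=g_j$ and $\xi:=\xi_j$, and let $T\ni e$ be a set of representatives for $\F/\langle g\rangle$. Let $R$ be admissible and let $V\subset\Omega(b)$ be a nonempty $R$-set. The sets $g^i.V\subset\Omega(g^ib)$, $i\geq0$, are disjoint, and each neighborhood of $\xi$ contains all but finitely many of them. Put
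\[P:=\bigsqcup_{i\geq0}g^i.V,\qquad p:=\chi_P,\qquad R':=R+\sum_{t\in T}\Z\,(t.p).\]
Then
\begin{equation}\label{eq:swindle}
p-g.p=\chi_V.
\end{equation}
By telescoping, it follows that for $t\in T$ and $h\in t\langle g\rangle$,
\begin{equation}\label{eq:coset}
h.p-t.p\ \text{ is an integer combination of translates of }\chi_V.
\end{equation}

\begin{Lem}\label{Lem:split}
Suppose that $R$ is regular at $\xi$. Then:
\begin{enumerate}[\upshape (1)]
\item $R'$ is an admissible ring;
\item $R'$ is regular at each point outside $\F.\xi$ at which $R$ is regular;
\item each $f\in R'$ has a unique expression $f=r+\sum_{t\in T}c_t\,(t.p)$ with $r\in R$ and integers $c_t$, almost all zero.
\end{enumerate}
\end{Lem}
\begin{proof}
Let $C\subset\partial\F$ be clopen. If $t.\xi\notin C$, then $C$ meets only finitely many of the sets $tg^i.V$, so $\chi_C\cdot(t.p)\in R$. If $t.\xi\in C$, the same fact for the complement of $C$ gives $\chi_C\cdot(t.p)\in R'$.

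Let $f=r+\sum_tc_t\,(t.p)$ and $\eta\in\partial\F$. The points $t.\xi$ are distinct by Lemma \ref{Lem:bdry} (2), and $R$ is regular at all of them by invariance. Hence, for every sufficiently small cylinder $C\ni\eta$,
\begin{align}
\chi_Cf&\in R &&\text{if }\eta\notin\F.\xi,\label{eq:loc1}\\
\chi_Cf&\in\Z\chi_C+c_t\,\chi_C\cdot(t.p) &&\text{if }\eta=t.\xi,\ t\in T.\label{eq:loc2}
\end{align}
Indeed, first take $C$ so small that it contains no point $t'.\xi\neq\eta$ with $c_{t'}\neq0$. This gives \eqref{eq:loc1}. When $\eta=t.\xi$, it gives $\chi_C(f-c_t\,(t.p))\in R$, and this function is constant near $\eta$, which gives \eqref{eq:loc2}.

(1) The group $R'$ is countable and generated by characteristic functions, and it is invariant by \eqref{eq:coset}. Its elements are locally constant on $Z$ by \eqref{eq:loc1}. Now let $f,f'\in R'$. Both $R$ and $\Z\chi_C+\Z\chi_C\cdot(t.p)$ are closed under products and contained in $R'$. So by \eqref{eq:loc1} and \eqref{eq:loc2}, every point lies in a cylinder $C$ with $\chi_Cff'\in R'$. Finitely many of these cylinders partition $\partial\F$, and therefore $ff'\in R'$.

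(2) This is immediate from \eqref{eq:loc1}.

(3) For $i\geq1$, the cylinder $\Omega(g^i)$ contains both $g^i.V$, on which $p=1$, and $\Omega(g^ia^{-1})$, on which $p=0$. Thus $t.p$ is not constant near $t.\xi$. By \eqref{eq:loc2}, $f=0$ forces $c_t=0$ for every $t$.
\end{proof}

\section{Construction of systems with prescribed $K$-theory}
Throughout this section, $A$ is a countable abelian group and $u\in A$ satisfies $(n-1)u=0$. We build an admissible ring together with an invariant homomorphism into $A$. The first lemma starts the induction, and the second is the inductive step.

\begin{Lem}\label{Lem:start}
There is an invariant homomorphism $\mu_0\colon R_0\to A$ with $\mu_0(1)=u$.
\end{Lem}
\begin{proof}
Set
\[\mu_0(\chi_{\Omega(w)}):=\begin{cases}u&\text{if the last letter of $w$ is in $S$},\\0&\text{if the last letter of $w$ is in $S^{-1}$}.\end{cases}\]
The values on the $2n-1$ cylinders of length $|w|+1$ inside $\Omega(w)$ add up to $nu=u$ in the first case and to $(n-1)u=0$ in the second. So $\mu_0$ is compatible with subdivision and defines a homomorphism on $R_0$, with $\mu_0(1)=nu=u$. If $|w|\geq2$ and $s\in S$, then $s.\Omega(w)=\Omega(sw)$, and $sw$ has the same last letter as $w$. These cylinders span $R_0$, so $\mu_0$ is invariant.
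\end{proof}

\begin{Lem}\label{Lem:step}
Let $R$ be an admissible ring that is regular at $\xi_l$ for all $l\geq j$. Let $\mu\colon R\to A$ be an invariant homomorphism, let $f\in\ker\mu$, and let $x\in A$. Then there are an admissible ring $R'\supset R$, regular at $\xi_l$ for all $l>j$, and an invariant extension $\mu'\colon R'\to A$ of $\mu$, such that:
\begin{enumerate}[\upshape (1)]
\item $x\in\mu'(R')$;
\item $[f]=0$ in $H_0(R')$;
\item if $f=0$, then $H_1(R)\subsetneq H_1(R')$.
\end{enumerate}
\end{Lem}
\begin{proof}
By Lemma \ref{Lem:class}, choose a nonempty $R$-set $V\subset\Omega(b)$ with $[\chi_V]=[f]$ in $H_0(R)$. Then $\mu(\chi_V)=0$. Let $p$ and $R'$ be as in Lemma \ref{Lem:split}. The ring $R'$ is admissible, and it is regular at $\xi_l$ for $l>j$ because $\xi_l\notin\F.\xi_j$.

By Lemma \ref{Lem:split} (3), we may extend $\mu$ to a homomorphism $\mu'$ on $R'$ by setting $\mu'(t.p):=x$ for all $t\in T$. Since $\mu$ vanishes on the translates of $\chi_V$, \eqref{eq:coset} gives $\mu'(h.p)=x$ for all $h\in\F$. So $\mu'$ is invariant and (1) holds. Statement (2) follows from \eqref{eq:swindle}.

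For (3), suppose that $f=0$. Then $\chi_V=\delta(\mathbf r)$ for some $\mathbf r\in R^S$. Put $q:=\sum_{i=0}^{j-1}a^ib.p$, and let $\mathbf r'\in(R')^S$ have $a$-coordinate $q$, $b$-coordinate $p$, and all other coordinates zero. Then
\[\delta(\mathbf r')=(q-a.q)+(p-b.p)=p-a^jb.p=\chi_V.\]
Hence $\mathbf r'-\mathbf r\in H_1(R')$. Its $b$-coordinate is not in $R$, since $p\notin R$ by Lemma \ref{Lem:split} (3).
\end{proof}

We can now prove Theorem \ref{Thmint:main}.

\begin{Thm}\label{Thm:main}
There is an amenable minimal topologically free Cantor $\F$-system whose invariant is isomorphic to $(A,u,\Z^{\oplus\infty})$ and whose crossed product is a Kirchberg algebra in the UCT class.
\end{Thm}
\begin{proof}
List the elements of $A$ as $x_1,x_2,\ldots$, allowing repetitions. For $i\geq0$, let $J_i$ be the set of positive odd multiples of $2^i$. These infinite sets partition the positive integers, and every $j\in J_i$ satisfies $j>i$.

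Starting from $(R_0,\mu_0)$, we construct increasing admissible rings $R_j$, regular at $\xi_l$ for all $l>j$, with compatible invariant homomorphisms $\mu_j\colon R_j\to A$. As soon as $(R_i,\mu_i)$ has been constructed, list the elements of $\ker\mu_i$ as $(f_j)_{j\in J_i}$. At step $j\geq1$, the element $f_j$ has then already been defined and lies in $\ker\mu_{j-1}$. Obtain $(R_j,\mu_j)$ by applying Lemma \ref{Lem:step} to $R_{j-1}$, $\mu_{j-1}$, $f_j$, and $x_j$.

The union $R:=\bigcup_jR_j$ is admissible, and the $\mu_j$ define an invariant homomorphism $\mu\colon R\to A$ with $\mu(1)=u$. By Lemma \ref{Lem:step} (1), $\mu$ is surjective. Each element of $\ker\mu$ is some $f_j$, so its class in $H_0(R)$ is zero by Lemma \ref{Lem:step} (2). Therefore $\mu$ induces an isomorphism
\[(H_0(R),[1])\cong(A,u).\]

Every $J_i$ contains an index $j$ with $f_j=0$. By Lemma \ref{Lem:step} (3), the chain $H_1(R_0)\subset H_1(R_1)\subset\cdots$ of subgroups of $H_1(R)$ has infinitely many strict inclusions. So $H_1(R)$ is not finitely generated. Being countable and free abelian, it is isomorphic to $\Z^{\oplus\infty}$. Proposition \ref{Prop:ring} finishes the proof.
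\end{proof}

\begin{Cor}\label{Cor:Suz}
For all $G$, $n$, and $k$ as in Corollary \ref{Corint:Suz}, the system described there exists.
\end{Cor}
\begin{proof}
The group $A:=G\oplus\Lambda_{G,n}$ is countable, and its element $u:=0\oplus[k(n-1)^{-1}]$ satisfies $(n-1)u=0$. Apply Theorem \ref{Thm:main}.
\end{proof}

As in \cite{Suz}, induction carries the result to virtually free groups.

\begin{Cor}\label{Cor:vf}
Let $\Gamma$ contain $\F$ with finite index $d$. Then there is an amenable minimal topologically free Cantor $\Gamma$-system whose crossed product is a Kirchberg algebra in the UCT class with invariant $(A,du,\Z^{\oplus\infty})$. In particular, every unital Kirchberg algebra in the UCT class with $[1]_0=0$ and $K_1\cong\Z^{\oplus\infty}$ arises from such a system.
\end{Cor}
\begin{proof}
Let $X$ be the system of Theorem \ref{Thm:main}. The induced $\Gamma$-space $\Gamma\times_{\F}X$ consists of $d$ copies of $X$, and it inherits minimality and topological freeness. Its crossed product is $\mathbb{M}_d(C(X)\rtimes\F)$ by \cite[Theorem 4.1]{Gre}. This algebra is nuclear, so the action is amenable \cite{Ana}. For the last assertion, take $u=0$ and use the Kirchberg--Phillips theorem \cite{Phi}.
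\end{proof}

\begin{Rem}
The condition $(n-1)u=0$ is necessary for every Cantor system that factors onto $\partial\F$. Indeed, $s.\Omega(s^{-1})=\partial\F\setminus\Omega(s)$ gives $[\chi_{\Omega(s)}]+[\chi_{\Omega(s^{-1})}]=[1]$, and summing over $s\in S$ gives $[1]=n[1]$. Thus Theorem \ref{Thm:main} lists all invariants of minimal Cantor extensions of the boundary action whose $K_1$-group has infinite rank.
\end{Rem}

\begin{Rem}
In the arXiv text of \cite{Suz}, general $k$ is deduced from $k=1$ by a skyscraper on $X\times\{1,\ldots,k\}$. One generator $s$ climbs the levels, and every other generator $t$ acts on each level as it does on $X$. For $k\geq2$, the elements $t^{-m}s^{-1}t^ms$ fix the first level pointwise and generate a nonabelian free group, so that action is not amenable. This step therefore appears to need modification. In the proof above, Lemma \ref{Lem:start} handles all $k$ at once.
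\end{Rem}

\end{document}
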